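\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}

\title{Counting $d$-polytopes with $d+3$ vertices\\ by cutting Gale diagrams into blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
The generating function of the combinatorial types of $d$-polytopes
with $d+3$ vertices was found by Fusy, who corrected an earlier
computation of Lloyd. We give a short proof of his formula. The idea is
to cut a reduced Gale diagram into blocks that can be concatenated
freely. The two logarithmic sums of the formula then count two families
of necklaces, and the contribution of reflections is a single product.
The proof needs no automaton, auxiliary variable or integration, and
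every computation can be followed by hand.
\end{abstract}

\section{Introduction}
A \emph{$d$-polytope} is the convex hull of finitely many points that
affinely span $\mathbf{R}^d$. Two polytopes have the same
\emph{combinatorial type} if their face lattices are isomorphic. We
write $c(d+3,d)$ for the number of types of $d$-polytopes with $d+3$
vertices.

Perles encoded these types by labelled regular polygons, called reduced
Gale diagrams, and counted the simplicial
ones~\cite[Sect.~6.3]{grunbaum}. Altshuler and McMullen~\cite{AM} and
McMullen~\cite{McM} treated neighbourly polytopes. The general case was
taken up by Lloyd~\cite{lloyd} in 1970, but one term of his answer was
wrong. Fusy~\cite{fusy} located the error and obtained the following
result.

\begin{theorem}\label{theo:main}
\emph{(Fusy)} With $\phi$ denoting Euler's totient function, the series
$P(x)=\sum_d c(d+3,d)x^{d+3}$ is given by
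\begin{align*}
P(x)={}&-\frac{1}{1-x}\sum_{e\ \mathrm{odd}}\frac{\phi(e)}{4e}
 \ln\left(1-\frac{2x^{3e}}{(1-2x^e)^{2}}\right)
 +\frac{1}{1-x}\sum_{e\geq 1}\frac{\phi(e)}{2e}
 \ln\left(\frac{1-x^{e}}{1-2x^{e}}\right)\\
&+\frac{x(x^2-x-1)(x^4-x^2+1)}{2(1-x)^2(2x^6-4x^4+4x^2-1)}
 -\frac{x(x^8-2x^7+x^6+3x^3-x^2-x+1)}{(1+x)^2(1-x)^6}.
\end{align*}
\end{theorem}

The expansion begins
$x^5+7x^6+31x^7+116x^8+379x^9+1133x^{10}+\cdots$. The arXiv version
of~\cite{fusy} prints $(1-2x)^{2e}$ for $(1-2x^e)^2$ in the first sum.
This is a misprint: the proof given there produces the form above, and
the printed form would turn the listed coefficient $1133$ into $1137$.

The simplest complete proof known to us is Fusy's. It marks the number
of diameters by a second variable, solves for the nine generating
functions of a three-state automaton, and removes the second variable by
an integration done with a computer package. Reflections are split into
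four cases. The last term is found by applying Burnside's lemma to two
lists, of $13$ and $10$ configurations.

In the present proof each term is obtained directly. The fraction
$2x^3/(1-2x)^2$ is the generating function of certain words that we call
\emph{blocks}. The first sum counts the diagrams made of blocks, and the
second sum counts the remaining ones, which are just necklaces of
positive integers. The same blocks handle all reflections at once. The
last term is the total of seven explicit products.

Several ingredients are borrowed. The starting point is the theorem of
Perles, as it is for Lloyd and Fusy. From them we also take the plan of
postponing the half-plane condition and of separating rotations from
reflections. The two-row letters are Fusy's. The fraction
$2x^3/(1-2x)^2$ enters~\cite{fusy} through a final algebraic
rearrangement credited to Lloyd, whose paper we know only through Fusy's
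account. Sums over odd divisors, as in Lemma~\ref{lem:neck}(ii), occur
in the work of Perles and in~\cite{AM,McM}; they are the classical count
of self-dual necklaces, see Palmer and Robinson~\cite{PR}. Pilz, Welzl
and Wettstein~\cite{PWW} read such necklaces from a rotating line in the
simplicial case. What we add is the decomposition into blocks, its use
for both kinds of symmetry, and the direct count of the last term.

\paragraph{Overview of the proof of Theorem~\ref{theo:main}.}
Section~\ref{sec:gale} reduces the problem to labelled polygons called
wheels. Section~\ref{sec:method} introduces the blocks and two
consequences of Burnside's lemma. Wheels are counted in
Section~\ref{sec:wheels}, and those that are not Gale diagrams in
Section~\ref{sec:bad}. The terms are collected in
Section~\ref{sec:proof}.

\section{Gale diagrams and wheels}\label{sec:gale}
Put a non-negative integer label on each vertex of a regular $2k$-gon. A
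\emph{diameter} joins two opposite vertices; each of its two
\emph{sides} consists of the $k-1$ vertices in one of the open
half-planes that it bounds. Consider the conditions:
\begin{description}
\item[P1:] of two opposite vertices, at least one has a positive label;
\item[P2:] of two neighbouring vertices, at least one has a positive label;
\item[P3:] on each side of each diameter, the labels add up to at least $2$.
\end{description}
A \emph{reduced Gale diagram} is such a polygon, with $k\geq2$ and
satisfying P1, P2 and P3, together with one more non-negative label at
the centre. It is taken up to rotations and reflections. Throughout, the
\emph{size} of an object is the sum of all its labels, and generating
functions are formal power series in which $x$ marks the size. The only
fact about polytopes that we use is the following.

\begin{theorem}\label{theo:perles}
\emph{(Perles, see~\cite[Sects.~5.4 and~6.3]{grunbaum})} The
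combinatorial types of $d$-polytopes with $d+3$ vertices correspond
bijectively to the reduced Gale diagrams of size $d+3$.
\end{theorem}

Call a \emph{labelling} a regular $2k$-gon inscribed in the unit circle,
with $k\geq1$ and with labels satisfying P1 and P2. For $k=1$ the
polygon is a pair of opposite points, its symmetry group still has order
$4k$, and P3 fails. A \emph{wheel} is a labelling up to rotations and
reflections. Let $W(x)$ count all wheels and let $W_{\overline{P3}}(x)$
count those for which P3 fails. Since the central label is arbitrary,
Theorem~\ref{theo:perles} gives
\begin{equation}\label{eq:P}
P(x)=\frac{W(x)-W_{\overline{P3}}(x)}{1-x}.
\end{equation}

\section{Method of enumeration}\label{sec:method}
\subsection{Rotations and reflections}
An \emph{oriented wheel} is a labelling up to rotations only. A
\emph{mirror labelling} is a labelling invariant under the reflection in
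the horizontal axis; no identification is made between mirror
labellings. Let $W^+(x)$ and $S(x)$ be the respective generating
functions.

\begin{lemma}\label{lem:burnside}
$W(x)=\frac12W^+(x)+\frac14S(x)$.
\end{lemma}
\begin{proof}
Fix the size and $k$. By Burnside's lemma, the number of wheels is the
average number of labellings of a given $2k$-gon fixed by its $4k$
symmetries. The $2k$ rotations contribute half the number of oriented
wheels, again by Burnside's lemma. The reflections form two classes of
$k$ conjugate elements, according to whether or not the axis contains
vertices. If $s$ and $s'$ labellings are fixed by a member of each
class, the reflections contribute $(s+s')/4$. Exactly two inscribed
regular $2k$-gons are symmetric in the horizontal axis, one with
vertices on it and one without. So $s+s'$ is the number of mirror
labellings.
\end{proof}

\subsection{Necklaces}
Let $\mathcal{A}$ be an alphabet whose elements have positive sizes,
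with generating function $g(x)$. A \emph{necklace} is a non-empty word
up to cyclic shifts. Suppose that $\mathcal{A}$ also has an involution
$a\mapsto\bar a$ that preserves sizes and has no fixed point, and apply
it to words letter by letter. A \emph{self-dual necklace} is a necklace
of the form $w\bar w$. Its size is defined to be that of $w$.

\begin{lemma}\label{lem:neck}
The generating functions of \emph{(i)} necklaces and \emph{(ii)}
self-dual necklaces are, respectively,
\[
\sum_{e\geq1}\frac{\phi(e)}{e}\ln\frac1{1-g(x^e)}
\qquad\text{and}\qquad
\sum_{e\ \mathrm{odd}}\frac{\phi(e)}{2e}\ln\frac1{1-g(x^e)}.
\]
\end{lemma}
\begin{proof}
(i) Let $\mathbf{Z}_m$ shift the words of length $m$. If $m=ej$, there
are $\phi(e)$ shifts of order $e$, and each fixes the words $u^e$ with
$u$ of length $j$. By Burnside's lemma the generating function is
$\sum_{e,j\geq1}\frac{\phi(e)}{ej}g(x^e)^j$. It remains to sum over $j$.

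(ii) Let $\mathbf{Z}_{2m}$ shift the words $w\bar w$ of length $2m$. The
shift by $m$ fixes none of them. Neither does any shift of even order,
since it has the shift by $m$ as a power. For a shift of odd order $e$
we have $m=ej$ and $m\equiv j\pmod{2j}$. Its fixed words are therefore
the words $(u\bar u)^e$ with $u$ of length $j$, whose size is $e$ times
that of $u$. This gives
$\sum_{e\ \mathrm{odd},\,j\geq1}\frac{\phi(e)}{2ej}g(x^e)^j$.
\end{proof}

\subsection{Blocks}
Turn a directed line counterclockwise about the centre of a labelled
polygon. Each time it covers a diameter, write the \emph{letter}
$\binom ab$, where $a$ is the label at its head and $b$ the label at its
tail. Condition P1 excludes $\binom00$. A letter is \emph{double} if
both entries are positive, and \emph{single} if exactly one is.
Condition P2 says that the word is \emph{admissible}: two consecutive
letters never have a zero in the same row.

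Let $t=x/(1-x)$ be the generating function of the positive integers. A
\emph{double run} is a non-empty word of double letters. A \emph{single
run} is a non-empty admissible word of single letters. In a single run
the zeros alternate between the rows, so the run is given by the row of
its first zero and a sequence of positive integers. Hence double runs,
and single runs with the first zero in a prescribed row, are counted by
\begin{equation}\label{eq:runs}
\frac{t^2}{1-t^2}=\frac{x^2}{1-2x}
\qquad\text{and}\qquad
\frac{t}{1-t}=\frac{x}{1-2x}.
\end{equation}
A \emph{block} is a double run followed by a single run. The generating
function of blocks is thus
\[
f(x)=\frac{2x^3}{(1-2x)^2}.
\]
A double letter may stand next to any letter. So \emph{every
concatenation of blocks is admissible}, and the blocks are recovered by
cutting wherever a single letter is followed by a double one. Exchanging
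the two rows is an involution $b\mapsto\bar b$ on blocks. It has no
fixed point, because a block contains a single letter.

\section{Enumeration of wheels}\label{sec:wheels}
\subsection{Oriented wheels}
\begin{proposition}\label{prop:oriented}
\[
W^+(x)=\sum_{e\geq1}\frac{\phi(e)}{e}\ln\frac{1-x^e}{1-2x^e}
-\sum_{e\ \mathrm{odd}}\frac{\phi(e)}{2e}\ln\bigl(1-f(x^e)\bigr).
\]
\end{proposition}
\begin{proof}
Suppose first that all letters are of one kind. If they are double, the
oriented wheel is an arbitrary necklace of positive integers of even
length. If they are single, half of the labels are zero, and by P2 they
alternate with the positive labels. Then P1 holds exactly when $k$ is
odd, and deleting the zeros leaves an arbitrary necklace of positive
integers of odd length. Together, the two cases give each necklace of
positive integers once. Lemma~\ref{lem:neck}(i) with $g=t$ yields the
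first sum.

Suppose now that both kinds of letter occur. A full turn of the line
gives a cyclic word that cuts into blocks. The second half-turn repeats
the first with the rows exchanged. So the blocks form a self-dual
necklace $w\bar w$, and the size of $w$ is the size of the wheel.
Conversely, every self-dual necklace of blocks is admissible and comes
from exactly one oriented wheel, whose labels are its top row.
Lemma~\ref{lem:neck}(ii) with $g=f$ yields the second sum.
\end{proof}

\subsection{Mirror labellings}
\begin{proposition}\label{prop:mirror}
\[
S(x)=\frac{2x(1+x-x^2)(1-x^2+x^4)}{(1-x)\,\Delta},
\qquad\text{where }\Delta=1-4x^2+4x^4-2x^6.
\]
\end{proposition}
\begin{proof}
Give the line only a quarter-turn, from horizontal to vertical. Write
the word obtained as $hwv$, where $h$ and $v$ are the letters of the
horizontal and the vertical diameter; each is absent if there is no such
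diameter. The diameters not met are the mirror images of those recorded
in $w$. So the triple $(h,w,v)$ determines the polygon and its labels,
and the letters of $w$ count twice in the size. The symmetry forces only
that $v$, if present, is $\binom aa$ with $a\geq1$.

Condition P2 requires that $hw$ be admissible. Since $v$ is double, the
only other neighbours to examine are those separated by a coordinate
axis. If $v$ is absent, two neighbours separated by the vertical axis
carry the two entries of the last letter, and these are not both zero.
If $h$ is absent, each entry of the first letter is adjacent to its own
mirror image, so that letter must be double.

Mirror labellings therefore correspond to the non-empty triples in which
$hw$ is admissible and $w$ does not start with a single letter when $h$
is absent. Factor $w$ uniquely into an optional single run, a sequence
of blocks, and an optional double run. The triple splits into four
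independent parts, which we count using~(\ref{eq:runs}) with $x^2$ in
place of $x$.
\begin{itemize}
\item The letter $h$ with the optional single run. If $h$ is absent,
there is no run. If $h$ is single, it prescribes the row of the first
zero of the run. If $h$ is double, that row is free. This gives
\[
1+2t\Bigl(1+\frac{x^2}{1-2x^2}\Bigr)+t^2\Bigl(1+\frac{2x^2}{1-2x^2}\Bigr)
=\frac{1+2x+t^2}{1-2x^2}.
\]
\item The blocks give $1/(1-f(x^2))=(1-2x^2)^2/\Delta$.
\item The optional double run gives
$1+x^4/(1-2x^2)=(1-x^2)^2/(1-2x^2)$.
\item The optional letter $v$ gives $1/(1-x^2)$.
\end{itemize}
The product, which also counts the empty triple, is
\[
1+S(x)=\frac{(1+2x+t^2)(1-x^2)}{\Delta}
=\frac{1+x-2x^2+2x^4}{(1-x)\,\Delta}.
\]
Subtracting $1$ leaves the numerator
$2x(1+x-2x^2-x^3+2x^4+x^5-x^6)$, which is
$2x(1+x-x^2)(1-x^2+x^4)$.
\end{proof}

\section{Enumeration of the wheels for which P3 fails}\label{sec:bad}
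\begin{proposition}\label{prop:bad}
\[
W_{\overline{P3}}(x)=\frac{x(1-x-x^2+3x^3+x^6-2x^7+x^8)}{(1+x)^2(1-x)^5}.
\]
\end{proposition}
\begin{proof}
Call these wheels \emph{bad}. Unordered pairs of objects counted by $g$,
repetition allowed, are counted by
$M[g]=\frac12\bigl(g(x)^2+g(x^2)\bigr)$. We need
\[
p=M[t]=\frac{x^2}{(1-x)(1-x^2)},\qquad
M[t^2]=(1+x^2)p^2,\qquad
(1-x^4)M[p]=\frac{x^2-x^3+x^4}{1-x}\,p.
\]
Suppose that, in some class of wheels, P3 amounts to asking that $\ell$
of the positive labels, singled out by the positions of the zeros, be at
least $2$. Adding $1$ to these labels maps the class bijectively onto
its members that satisfy P3. So the bad members are counted by
$1-x^\ell$ times the series of the class.

A side consists of $k-1$ consecutive vertices. By P2, a bad wheel
therefore has $k\leq4$.

\medskip\noindent\emph{One diameter.} Every wheel is bad. It is either
one positive label facing a zero or an unordered pair of positive
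labels. The contribution is $t+p$.

\medskip\noindent\emph{Two diameters.} Here P3 asks that all four labels
be at least $2$, and by P1 and P2 there is at most one zero. A wheel
with a zero is bad. It is given by the label facing the zero and the
unordered pair on the other diameter, which contributes $tp$. A wheel
without a zero is an unordered pair of unordered pairs of positive
integers, so the bad ones contribute $(1-x^4)M[p]$.

\medskip\noindent\emph{Three diameters.} Here P3 asks that every
neighbour of a zero be at least $2$, so a bad wheel has a zero.
Conditions P1 and P2 say exactly that all zeros lie in one of the two
inscribed equilateral triangles. The symmetries preserving this triangle
permute the three diameters arbitrarily. Hence a wheel with a zero is a
multiset of three letters $\binom ab$, where $a\geq0$ is the label in
the triangle and $b\geq1$. We sort by the number of zeros:
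\[
\begin{array}{c|c|c|c}
\text{zeros}&\text{all wheels}&\ell&\text{bad wheels}\\ \hline
1& t\,M[t^2]&2&(1-x^2)\,t\,M[t^2]\\
2& t^2p&3&(1-x^3)\,t^2p\\
3& x^3/\bigl((1-x)(1-x^2)(1-x^3)\bigr)&3&xp
\end{array}
\]

\medskip\noindent\emph{Four diameters.} By P2, a side with sum less than
$2$ reads $0,1,0$. Going round from this label $1$, we read
$1,0,a,b,c,b',a',0$, and P1 and P2 say that $a,b,a',b'\geq1$ and
$c\geq0$. The starting vertex is the only one between two zeros. So the
wheel is given by $c$ and the unordered pair $\{(a,b),(a',b')\}$. The
contribution is $\frac{x}{1-x}M[t^2]=t\,M[t^2]$.

\medskip
Adding the seven contributions, we find
\begin{align*}
W_{\overline{P3}}(x)
&=t+\Bigl(1+t+\frac{x^2-x^3+x^4}{1-x}+(1-x^3)t^2+x\Bigr)p+(2-x^2)\,t\,M[t^2]\\
&=t+\frac{1+x+x^2+2x^4}{1-x}\,p+(2+x^2-x^4)\,tp^2.
\end{align*}
After multiplication by $(1+x)^2(1-x)^5/x$, these three terms become
\begin{gather*}
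1-2x-x^2+4x^3-x^4-2x^5+x^6,\\
x-x^3-x^4+2x^5-x^6-2x^7+2x^8,\\
2x^4+x^6-x^8,
\end{gather*}
and their sum is $1-x-x^2+3x^3+x^6-2x^7+x^8$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}
By~(\ref{eq:P}) and Lemma~\ref{lem:burnside},
\[
P(x)=\frac{1}{1-x}\left(\frac12W^+(x)+\frac14S(x)-W_{\overline{P3}}(x)\right).
\]
Proposition~\ref{prop:oriented} supplies the two sums of
Theorem~\ref{theo:main}, Proposition~\ref{prop:mirror} the third term,
and Proposition~\ref{prop:bad} the fourth.\hfill$\Box$

\paragraph{Remark.} The table below lists the coefficients of $x^n$. For
$n\leq4$, both $W$ and $W_{\overline{P3}}$ have the coefficients
$1,2,4,8$. The last row agrees with the values given in~\cite{fusy}.
\[
\begin{array}{c|rrrrrrr}
n&5&6&7&8&9&10&11\\ \hline
W^+&19&46&107&267&669&1707&4395\\
S&26&44&78&130&226&374&646\\
W&16&34&73&166&391&947&2359\\
W_{\overline{P3}}&15&28&49&81&128&193&282\\
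P&1&7&31&116&379&1133&3210
\end{array}
\]

\end{document}
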